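\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\theoremstyle{definition}
\newtheorem{eg}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\,\mathrm{d}}

\title{Selling Information: Anything Goes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A monopolist sells statistical experiments to a buyer whose only private information is his belief. I characterize what profit maximization implies when the buyer's decision problem is unrestricted. For any number of states, a finite price list of noisy experiments is part of the unique optimal menu of some environment if and only if no item is dominated by a lottery over the others. With only two states, every finite screening problem can be encoded exactly as a problem of selling information. Simple products are not even approximately optimal. A class of experiments that guarantees a positive share of the optimal revenue with two states must have metric entropy of the same order as the class of all experiments, so no bound on the number of signals suffices. For a generic decision problem, every closed set of experiments containing full information is approximately the optimal product line under some distribution of beliefs.

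\medskip
\noindent\textit{Keywords:} selling information, multidimensional screening, testable implications

\noindent\textit{JEL classification:} D42, D82, D83
\end{abstract}

\section{Introduction}

A lender who buys a report on a borrower usually has an opinion of that borrower already, and the vendor of the report does not know what it is. The vendor can respond by selling several versions at different prices, such as the complete file, a score, or a list of red flags. Which versions should she offer? In the leading solved cases the answer is simple. With two states and two actions, \citet{BBS} show that two experiments suffice. With two states and a rich set of actions, \citet{Zhong} finds that under regularity conditions each experiment in the optimal menu has two signals, at least one of them conclusive. One may hope that these are instances of a general structure, at least with two states, where the buyer's type is a single number.

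In this paper I determine what structure there is. The model is the one in those papers. A seller (she) offers experiments at fixed prices to a buyer (he). The buyer's decision problem is commonly known and his belief is private. I place no restriction on the decision problem.

First, I characterize the price lists that can be uniquely optimal. An item cannot appear in a unique optimal menu if some lottery over the other items is at least as informative and no more expensive. Theorem~\ref{thm:menu} shows that, for experiments with finitely many inconclusive signals, this is the only restriction. Every undominated list, together with two more expensive items, is the unique optimal menu of some environment. With two states both additional items are needed in general. The most expensive item is always full information, and the next has at most four signals. From the third item on, anything goes.

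Second, one-dimensional types do not make the problem any easier than multidimensional screening. Theorem~\ref{thm:universal} encodes an arbitrary finite screening problem as a two-state problem of selling information with one more type. A general solution of the two-state problem would therefore solve, for example, the multiple-good monopoly problem with any finite distribution of valuations.

Third, complex experiments can be responsible for almost all of the revenue. Theorem~\ref{thm:entropy} shows that a seller confined to a small class of experiments may earn an arbitrarily small share of the optimum, however many items she offers. Experiments with at most $k$ signals form a small class for every $k$. With two states the size threshold is sharp: a class with a positive guarantee must have metric entropy of the same order as the class of all experiments.

In Section~\ref{sec:comp} I show that approximate versions of the first and third findings hold for a generic decision problem, with only the distribution of beliefs varying.

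\subsection*{Related literature}

The closest papers are \citet{Zhong}, \citet{BBS} and \citet{BCVZ}. The last of these points out that no characterization is known beyond two actions. It shows that with two states and $m$ actions the worst-case loss from selling only full information is a factor of order $m$, so optimal menus can need order $m$ items. It also shows that with three states this loss is unbounded for a fixed decision problem. Those results concern the number of items. Mine concern what the items are, and Theorem~\ref{thm:entropy} allows menus of any size.

\citet{CV} compute optimal menus by linear programming. \citet{KSY} characterize when a posted price is optimal, and \citet{Yang} gives conditions under which truth-or-noise experiments are optimal. Both papers allow private payoffs. \citet{LRSYZ} note that private beliefs can be rewritten as private payoffs. My main tool is a partial converse, in which private beliefs simulate private payoffs.

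The question behind Theorem~\ref{thm:menu} is the one that \citet{Sonnenschein}, \citet{Mantel} and \citet{Debreu} asked about excess demand. \citet{MV} ask which multiple-good mechanisms are optimal for some distribution.

Several techniques are borrowed. I treat multipliers as flows, as in \citet{CDW}. The geometrically growing stakes in the proof of Theorem~\ref{thm:entropy} come from \citet{BCKW} and \citet{HN}, and were adapted to information by \citet{BCVZ}. Packing convex functions by small bumps is the standard argument for the entropy lower bound of \citet{Bronshtein}. Lemma~\ref{lem:cont} is the familiar discounting argument; see \citet{MP}.

\medskip
Section~\ref{sec:set} describes the model and Section~\ref{sec:thm} states the main results. Section~\ref{sec:proof} presents two lemmas and derives the results from them. Section~\ref{sec:comp} varies the decision problem and the buyer's information, and Section~\ref{sec:con} concludes. The Appendix contains the remaining proofs.

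\section{Setup}\label{sec:set}

\textbf{Decision problem}: The state is $\omega\in\{1,\dots,n\}$, with $n\ge2$. Let $\Delta$ be the simplex of beliefs. I identify a decision problem with the buyer's optimal expected payoff $V:\Delta\to\R$. The space $\mathcal V$ of decision problems consists of the continuous convex functions on $\Delta$, with the supremum norm. Each $V\in\mathcal V$ is the value of choosing among the linear functions below it. I extend $V$ to $\R^n_+$ by homogeneity of degree one.

\textbf{Private information}: The buyer's private signal is summarized by his belief. It takes finitely many values $\mu^i$, with probabilities $f_i>0$. Call this distribution $F$, and call $(V,F)$ an \emph{environment}.

\textbf{Signal structure}: The seller can commit to any experiment about the state. Label each signal by the posterior $x\in\Delta$ that it induces from the uniform prior $\bar x$. An experiment is then a probability measure $\pi$ on $\Delta$ with mean $\bar x$. The null experiment $\pi^\emptyset$ is the point mass at $\bar x$, and full information $\pi^*$ is uniform on the vertices. A lottery over experiments, with its outcome disclosed, is their mixture. An experiment is at least as informative as another if it gives every continuous convex function a weakly larger integral \citep{Blackwell}.

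\textbf{Timing of the game}: The seller posts \emph{items} $(\pi,p)$. The buyer picks one of them, or the null item $(\pi^\emptyset,0)$, and pays its price. He then observes the signal and acts.

\subsection{Buyer's problem}

In state $\omega$ the signal has distribution $nx_\omega\pi(\mathrm dx)$. Writing $\circ$ for the coordinatewise product, the value of $\pi$ to type $\mu$ is
\[
U(\pi,\mu)=\int V(n\mu\circ x)\dd\pi(x)-V(\mu).
\]

\subsection{Seller's problem}

A \emph{mechanism} assigns an item $(\pi_i,p_i)$ to each type, and its \emph{menu} is the set of assigned items. The seller solves
\begin{align}
\Rev=\max\ &\sum_i f_ip_i \notag\\
\text{s.t. }\ &U(\pi_i,\mu^i)-p_i\ge U(\pi_j,\mu^i)-p_j\quad\text{for all }i,j,\tag{IC}\\
&U(\pi_i,\mu^i)-p_i\ge0\quad\text{for all }i.\tag{IR}
\end{align}
If the lowest price is negative, all prices can be raised by its absolute value. So optimal prices are nonnegative, and the maximum exists by compactness. I say that the optimal menu is \emph{unique} if exactly one mechanism is optimal. For a class $\C$ of experiments, $\Rev_\C$ is the supremum of revenue when every $\pi_i$ must lie in $\C\cup\{\pi^\emptyset\}$.

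\subsection{A representation by convex functions}

For a function $\phi$ on $\Delta$, write $\val\phi\pi=\int\phi\dd\pi-\phi(\bar x)$. This is unchanged when an affine function is added to $\phi$, and it is nonnegative when $\phi$ is convex. Type $\mu$ is represented by the convex function
\[
\phi_\mu(x)=V(n\mu\circ x),\qquad\text{so that}\qquad U(\pi,\mu)=\val{\phi_\mu}\pi .
\]
A convex function has \emph{range $B$} if, up to an affine function, it equals $\max_{a\in A}a\cdot x$ for a compact set $A\subset[0,B]^n$. Every Lipschitz convex function has some finite range, bounded in terms of its Lipschitz constant and $n$. I measure the distance between experiments by
\[
d(\pi,\pi')=\sup\bigl\{|\val\phi\pi-\val\phi{\pi'}|:\ \phi\text{ has range }1\bigr\}\le1 .
\]
This is a version of Le Cam's distance. The test functions are uniformly Lipschitz up to affine terms and they separate measures. Hence $d$ metrizes weak convergence on the compact set of experiments.

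\section{Characterization of Optimal Menus}\label{sec:thm}

\subsection{The role of rich actions}

Suppose there are two states and state 1 is a rare disaster. The buyer decides separately on several precautions. Precaution $j$ costs $c_j$ and is worth taking when the odds of disaster exceed $r_j$. His loss relative to full information is
\[
\sum_j c_j\min\{\mu_1/r_j,\ \mu_2\}.
\]
Let $r_1\ll r_2\ll\cdots$, and consider a buyer whose odds are near $r_i$. No experiment with moderate likelihood ratios changes his mind about any precaution other than $i$. He values such experiments as if precaution $i$ were his whole decision problem. Now replace each precaution by an arbitrary decision problem. The types share one payoff function, but they behave as if their payoffs were unrelated.

The difficulty is that the seller need not use moderate likelihood ratios. Very strong signals reach the other components of the decision problem, and she would normally like to sell them. To obtain exact results I must make it optimal for her not to. I do so with a single type whose stakes are very high and who would take advantage of any cheap item containing a strong signal.

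\subsection{Definitions}

Let $\Delta_\gamma=\{x\in\Delta:\min_\omega x_\omega\ge\gamma\}$ for $0<\gamma<1/n$. The \emph{truth-or-noise} experiment $\pi^\gamma$ is uniform on the vertices of $\Delta_\gamma$. It reports the true state with probability $1-n\gamma$ and a uniformly random state otherwise.

\begin{defi}
An experiment is \emph{noisy} if it has finitely many signals and none of them rules out a state.
\end{defi}

Noisy experiments are dense among all experiments.

\begin{defi}
An item in a finite list is \emph{dominated} if some lottery over the other items and the null item is at least as informative and has a weakly lower expected price. The list is \emph{undominated} if none of its items is dominated.
\end{defi}

\subsection{Optimal menus}

\begin{thm}\label{thm:menu}
Let $n\ge2$. A finite list of noisy experiments with positive prices is contained in the unique optimal menu of some environment if and only if it is undominated. If it is undominated, the environment can be chosen so that the unique optimal menu consists of
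\begin{itemize}
\item the given list, at the given prices;
\item one truth-or-noise experiment, with as little noise as desired;
\item full information.
\end{itemize}
\end{thm}

\begin{eg}
With two states, consider three symmetric binary tests that are correct with probabilities $0.6$, $0.7$ and $0.8$. At prices $1,4,6$ the middle test is dominated by a coin flip between the other two. At prices $1,3,6$ each test is strictly best for someone who guesses the state from a uniform prior with a suitable stake, so the list is undominated. It is therefore part of a unique optimal menu, although none of the tests has a conclusive signal.
\end{eg}

\begin{remark}
Every finite set of non-null experiments has undominated positive prices. Choose convex $\phi_1,\dots,\phi_R$ such that the vectors $(\val{\phi_r}\pi)_r$ are distinct across the set and $\pi^\emptyset$. Charge $\sum_r\val{\phi_r}\pi^2$. This is increasing and strictly convex in the nonnegative vector, so any lottery over other items that is at least as informative costs strictly more. Hence any finite set of non-null noisy experiments can be sold in a unique optimal menu.
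\end{remark}

With two states, the two additional items cannot in general be reduced to one.

\begin{prop}\label{prop:top}
Suppose the optimal menu is unique. Then its items with positive prices form an undominated list, and its most expensive item is full information. If $n=2$, every item with the second highest price has at most four signals.
\end{prop}

The next result concerns the seller's problem as a whole. A \emph{finite screening problem} has $N$ types with positive probabilities and $m\ge2$ allocations. Values $v_i(a)$, production costs $c(a)$ and reservation utilities are arbitrary. The principal assigns a lottery over allocations and a transfer to each type. She maximizes expected profit subject to incentive and participation constraints, and utility is quasilinear.

\begin{thm}\label{thm:universal}
For every finite screening problem there is a two-state environment with $N+1$ beliefs and $O(Nm)$ actions, and an affine map defined on items, with the following property. Applied to the items of the first $N$ types, the map sends the set of optimal mechanisms of the environment onto the set of optimal mechanisms of the screening problem.
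\end{thm}

One might still hope that simple experiments earn most of the revenue. Let $\mathcal N(\C,\eps)$ be the least number of sets of $d$-diameter at most $\eps$ that cover $\C$.

\begin{thm}\label{thm:entropy}
Let $n\ge2$, and let $\C$ be a class of experiments with
\begin{equation}\label{eq:small}
\liminf_{\eps\to0}\ \eps^{(n-1)/2}\log\mathcal N(\C,\eps)=0 .
\end{equation}
Then there are environments in which $\Rev_\C/\Rev$ is arbitrarily small. For every $k$, condition \eqref{eq:small} holds for the class of experiments with at most $k$ signals. When $n=2$, the class of all experiments has $\log\mathcal N=O(\eps^{-1/2})$, so the zero in \eqref{eq:small} cannot be weakened to a finite limit.
\end{thm}

Condition \eqref{eq:small} also holds for any family with a H\"older continuous parametrization by a compact subset of a Euclidean space, since its covering numbers are polynomial in $1/\eps$.

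The environments I construct have beliefs close to certainty and large losses in unlikely states. For Theorem~\ref{thm:entropy}, beliefs near the boundary are unavoidable. The value of full information is concave and nonnegative in the belief. So if all beliefs lie in $\Delta_\gamma$, these values are within a factor $1/\gamma$ of one another, and a posted price earns at least $\gamma\Rev$.

\section{Proof methodology}\label{sec:proof}

The first lemma lets each type have his own decision problem, apart from errors that affect only strong signals. The second makes those errors irrelevant at the optimum. Both are proved in the Appendix.

\subsection{Simplification}

\begin{lem}\label{lem:sep}
Fix $\gamma\in(0,1/n)$, $V_0\in\mathcal V$, $\eps>0$, and convex functions $\phi_1,\dots,\phi_N$ with ranges $B_1,\dots,B_N>0$. There are $V\in\mathcal V$ with $\|V-V_0\|<\eps$, a number $\kappa>0$, and distinct interior beliefs $\mu^1,\dots,\mu^N$ such that, up to affine functions,
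\[
\phi_{\mu^i}=\kappa(\phi_i+\ell_i+e_i),
\]
where:
\begin{enumerate}
\item[(a)] $\ell_i$ and $e_i$ vanish on $\Delta_\gamma$, $\ 0\le\ell_i\le2B_i$, and $\ 0\le e_i\le1+\frac4\gamma\sum_{j<i}B_j$;
\item[(b)] $\phi_i+\ell_i$ is convex with range $2B_i/\gamma$;
\item[(c)] $\pi^*$ is the only maximizer of $U(\cdot,\mu^i)$.
\end{enumerate}
If $n=2$, $V_0(y)=\max\{y_1,y_2\}$, and each $\phi_i$ is piecewise linear with at most $J$ kinks, then $V$ can be chosen with at most $N(J+2)+2$ actions.
\end{lem}

The bound on $e_i$ involves only the types before $i$. This triangular structure drives all three theorems.

Next I define an \emph{auxiliary problem} in which decision problems are private. Its data are a simplex $K=\Delta_{2\gamma}$ with $2\gamma<1/n$, weights $f_1,\dots,f_N>0$, and Lipschitz convex functions $\phi_1,\dots,\phi_{N+1}$. The seller chooses items $(\pi_i,p_i)_{i\le N}$, with each $\pi_i$ supported on $K$. She maximizes $\sum_{i\le N}f_ip_i$ subject to
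\[
u_i:=\val{\phi_i}{\pi_i}-p_i\ge0,\qquad
r_{ji}:=u_j-\val{\phi_j}{\pi_i}+p_i\ge0\qquad(i\le N,\ j\le N+1,\ j\ne i),
\]
where $u_{N+1}:=0$. Type $N+1$ is the \emph{guard}. He buys nothing, but he imposes the price floor $p_i\ge\val{\phi_{N+1}}{\pi_i}$.

A \emph{certificate} consists of multipliers $\nu_i,\lambda_{ji}\ge0$ and affine functions $h_i$ such that, for each $i\le N$,
\begin{enumerate}
\item[(C1)] $T_i:=f_i+\sum_j\lambda_{ji}=\nu_i+\sum_{l\le N}\lambda_{il}$;
\item[(C2)] the virtual value $\Phi_i:=T_i\phi_i-\sum_j\lambda_{ji}\phi_j$ is at most $h_i$ on $K$;
\item[(C3)] $\lambda_{ji}>0$ for some $j>i$;
\end{enumerate}
and such that some feasible solution satisfies
\begin{enumerate}
\item[(C4)] $\Phi_i=h_i$ on the support of $\pi_i$, $\ \nu_iu_i=0$ and $\lambda_{ji}r_{ji}=0$, for all $i,j$.
\end{enumerate}
Let $\Lambda=\sum_i\lambda_{N+1,i}$. Substitute $\val{\phi_i}{\pi_i}=u_i+p_i$ and $\val{\phi_j}{\pi_i}=u_j-r_{ji}+p_i$ into $\sum_i\val{\Phi_i}{\pi_i}$. By (C1),
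\begin{equation}\label{eq:id}
\sum_{i\le N}f_ip_i=\sum_{i\le N}\val{\Phi_i}{\pi_i}-\sum_i\nu_iu_i-\sum_{j,i}\lambda_{ji}r_{ji}+\Lambda u_{N+1}.
\end{equation}
This identity holds for any functions, any items and any value of $u_{N+1}$. By (C2), $\val{\Phi_i}{\pi_i}\le h_i(\bar x)-\Phi_i(\bar x)$ for $\pi_i$ supported on $K$. So, given a certificate, the optimal solutions of the auxiliary problem are exactly the feasible solutions that satisfy (C4).

\begin{lem}\label{lem:guard}
Suppose the auxiliary problem has a certificate. Fix $V_0\in\mathcal V$ and $\eps>0$. There are $\kappa,P>0$ and an environment with $N+1$ interior beliefs and $\|V-V_0\|<\eps$ whose optimal mechanisms are exactly the following. Type $N+1$ receives $(\pi^*,\kappa P)$, and types $i\le N$ receive $(\pi_i,\kappa p_i)$ for some optimal solution $(\pi_i,p_i)_{i\le N}$ of the auxiliary problem.

If $n=2$, $V_0(y)=\max\{y_1,y_2\}$, and each $\phi_i$ is piecewise linear with at most $J$ kinks, then $O(N(J+1))$ actions suffice.
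\end{lem}

When closeness to $V_0$ is not needed, dividing $V$ by $\kappa$ gives $\kappa=1$.

\subsection{Implementing a given menu}

\begin{proof}[Proof of Theorem~\ref{thm:menu}]
Necessity follows from Proposition~\ref{prop:top}, since part of an undominated list is undominated.

For sufficiency, let $(\pi^k,p^k)_{k=1}^m$ be undominated and indexed by weakly increasing price. Let item $0$ be the null item. Let $S_k$ be the support of $\pi^k$. Take any $\gamma<1/(3n)$ so small that every $S_k$ lies in $\Delta_{3\gamma}$. By Lemma~\ref{lem:guard}, it suffices to build an auxiliary problem with a certificate and a unique solution, whose items are the given list and $\pi^{2\gamma}$.

\emph{Step 1: a decision problem for each item.} Let $\mathcal W$ be the cone of smooth functions with positive definite Hessian on $\Delta$. I claim that for each $k\ge1$ some $w_k\in\mathcal W$ \emph{strictly selects} item $k$, meaning
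\[
\val{w_k}{\pi^k}-p^k>\val{w_k}{\pi^j}-p^j\qquad\text{for all }j\in\{0,\dots,m\}\setminus\{k\}.
\]
Otherwise the convex set of vectors of these payoff differences misses the open positive orthant. Separation gives a lottery $\alpha$ over $j\ne k$ with
\[
\val w{\pi^k}-\sum_j\alpha_j\val w{\pi^j}\le p^k-\sum_j\alpha_jp^j\qquad\text{for all }w\in\mathcal W.
\]
Scaling $w$ down shows that the lottery is weakly cheaper than item $k$. Scaling $w$ up shows that it is at least as informative, because $\mathcal W$ is dense among continuous convex functions. This contradicts undominatedness.

Let $t_k$ be the least $t\ge0$ at which item $k$ is weakly best for $tw_k$. Then $0<t_k<1$, and $t_kw_k$ is indifferent between item $k$ and some other item $\sigma(k)$. The payoff difference between these two items is affine in $t$, zero at $t_k$ and positive at $1$. It is therefore negative at $0$. So item $\sigma(k)$ is strictly cheaper, and $\sigma(k)<k$.

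\emph{Step 2: the types.} Let $\psi_k(x)=\prod_{s\in S_k}|x-s|^2$. For $s\in S_k$, let $b_{ks}$ be a polynomial equal to $1$ at $s$ and to $0$ on the rest of $S_k$. Let $\bar b_k$ be the average of the $b_{ks}$ over $s\in S_k$. For $\rho>0$ put $T_k=\rho^k$ and
\[
w_{ks}=w_k-\sum_{l:\,\sigma(l)=k}\frac{t_lT_l}{t_kT_k}\,w_l+\rho\,(\psi_k+b_{ks}-\bar b_k),
\qquad
f_k=(1-t_k)T_k-\sum_{l:\,\sigma(l)=k}T_l .
\]
Since $\sigma(l)=k$ implies $l>k$, we have $w_{ks}\to w_k$ in $C^2$ and $f_k/T_k\to1-t_k$ as $\rho\to0$. Fix $\rho$ so small that $f_k>0$, $w_{ks}\in\mathcal W$, and $w_{ks}$ strictly selects item $k$.

Let $g_0(x)=\max_\omega(3\gamma-x_\omega)^+$ and $\pi^\circ=\pi^{2\gamma}$. Then $\val{g_0}{\pi^k}=0$ and $\val{g_0}{\pi^\circ}=\gamma$. Choose $p^\circ$ larger than every $p^k$, $\val{w_k}{\pi^\circ}$ and $\val{w_{ks}}{\pi^\circ}$. Define $a_{ks}>0$ by
\[
\val{w_{ks}}{\pi^\circ}+a_{ks}\gamma-p^\circ=\val{w_{ks}}{\pi^k}-p^k .
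\]
The auxiliary problem has three groups of types, numbered in the following order.
\begin{itemize}
\item A \emph{low} type $k$ for each item, with function $t_kw_k$ and weight $f_k$. He is assigned $(\pi^k,p^k)$.
\item A \emph{middle} type $(k,s)$ for each $k$ and $s\in S_k$, with function $w_{ks}+a_{ks}g_0$. His weight is $T_{ks}-\lambda_0$, where $T_{ks}=t_kT_k/|S_k|$ and $\lambda_0>0$ is small. He is assigned $(\pi^\circ,p^\circ)$.
\item The guard, with function $(p^\circ/\gamma)g_0$.
\end{itemize}
This assignment is feasible. Low type $k$ finds item $k$ best among items $0,\dots,m$, and he gets a negative payoff from $(\pi^\circ,p^\circ)$. Middle type $(k,s)$ is indifferent between his own item and item $k$, and strictly prefers both to the rest. The price floor is $0$ for each $\pi^k$ and $p^\circ$ for $\pi^\circ$.

\emph{Step 3: the certificate.} Put multiplier $\lambda_0$ on the guard's constraint toward each middle type. Put $T_{ks}$ on the constraint of $(k,s)$ toward low type $k$. Put $T_k$ on the constraint of low type $k$ toward low type $\sigma(k)$, or on his participation constraint if $\sigma(k)=0$. All other multipliers are zero. These constraints bind, and (C1) and (C3) hold. With $\bar a_k$ the average of the $a_{ks}$ over $s\in S_k$, the virtual values are
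\[
\Phi_k=-t_kT_k(\rho\psi_k+\bar a_kg_0),\qquad
\Phi_{ks}=T_{ks}w_{ks}+\Bigl(T_{ks}a_{ks}-\frac{\lambda_0p^\circ}\gamma\Bigr)g_0 .
\]
The first is at most $h_k=0$, with equality exactly on $S_k$. The second is strictly convex when $\lambda_0$ is small. It therefore lies below the affine function $h_{ks}$ that agrees with it at the vertices of $K$, with equality only at those vertices. So (C2) and (C4) hold.

\emph{Step 4: uniqueness.} Take any optimal solution. By (C4), each middle type's experiment is supported on the vertices of $K$, so it is $\pi^\circ$. His price floor binds, so he pays $p^\circ$. Low type $k$ receives some $(\pi,p)$ with $\pi$ supported on $S_k$, and every type $(k,s)$ is indifferent to it. Hence
\[
\val{w_{ks}}\pi-p=\val{w_{ks}}{\pi^k}-p^k\qquad\text{for all }s\in S_k .
\]
Subtracting two of these equations shows that $\pi(\{s\})-\pi^k(\{s\})$ does not depend on $s$. These differences sum to zero, so $\pi=\pi^k$, and then $p=p^k$.
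\end{proof}

\subsection{Encoding a screening problem}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Label the allocations $0,\dots,m-1$. Let $w_i(a)$ be $v_i(a)-c(a)$ less type $i$'s reservation utility, and measure transfers net of expected cost. The screening problem is then the linear program
\[
\max\sum_if_i\tau_i\qquad\text{s.t.}\qquad w_i\cdot z_i-\tau_i\ge\max\{0,\ w_i\cdot z_j-\tau_j\}\quad\text{for all }i,j,
\]
over lotteries $z_i$ and transfers $\tau_i$. Its set of solutions is nonempty and bounded. Linear programming duality gives multipliers $\nu_i',\lambda_{ji}'\ge0$, for $i,j\le N$, that satisfy (C1) with totals $T_i'$. Put $\Psi_i=T_i'w_i-\sum_j\lambda_{ji}'w_j$. A feasible mechanism is optimal if and only if each $z_i$ is supported on the maximizers of $\Psi_i$ and all constraints with positive multipliers bind.

\emph{Step 1: the types.} Let $n=2$ and $\gamma=1/8$, and use the coordinate $y$ given by $x_1=\frac12+\frac y{12m}$. Then $K=\{|y|\le3m\}$. On the integers in $K$ define
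\[
q(y)=y^2,\qquad\chi_a(y)=\mathbf 1\{y\ne0,\ |y|\equiv a\ (\mathrm{mod}\ m)\},\qquad\chi=\sum_a\chi_a .
\]
Interpolate these functions linearly, and extend them linearly outside $K$. With $Q=2m^2$, put
\[
\phi_i=\Bigl(1-\frac1Q\Bigr)q+\chi+\delta\sum_aw_i(a)\chi_a\quad(i\le N),\qquad\phi_{N+1}=q .
\]
The second differences of $(1-1/Q)q+\chi$ at the interior integers of $K$ are at least $1-2/Q>0$. Choose $\delta>0$ so small that each $\phi_i$ is convex, $\delta|\Psi_i(a)|<f_i$ for all $i$ and $a$, and $\delta|\tau_i|\le1/2$ in every optimal mechanism.

Define the affine map
\[
z(\pi)=\Bigl(\int\chi_a\dd\pi\Bigr)_a,\qquad\tau(p)=\frac{p/Q-1}\delta .
\]
Call an item \emph{tight} if $\pi$ is supported on $\{1\le|y|\le3m\}$ and $p=\val q\pi$. For a tight item, $z(\pi)$ is a lottery and
\begin{equation}\label{eq:decode}
\val{\phi_j}\pi-p=\delta\bigl(w_j\cdot z(\pi)-\tau(p)\bigr)\qquad\text{for all }j\le N .
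\end{equation}

\emph{Step 2: every pair $(z,\tau)$ with $\delta|\tau|\le1/2$ is the image of a tight item.} There is a symmetric experiment on the integers with $1\le|y|\le m$ that has $z(\pi)=z$ and $\val q\pi\le m^2$. There is another on the integers with $2m<|y|\le3m$ that has $z(\pi)=z$ and $\val q\pi\ge4m^2$. Since $Q(1+\delta\tau)\in[m^2,3m^2]$, some mixture of the two has $\val q\pi=Q(1+\delta\tau)$.

\emph{Step 3: the certificate.} Set $\nu_i=Q\nu_i'$, $\lambda_{ji}=Q\lambda_{ji}'$ for $j\le N$, and $\lambda_{N+1,i}=(Q-1)f_i$. Then (C1) and (C3) hold. The terms in $q$ cancel from the virtual value, leaving
\[
\Phi_i=Q\sum_a\bigl(f_i+\delta\Psi_i(a)\bigr)\chi_a .
\]
On $K$ this is at most the positive constant $h_i=Q(f_i+\delta\max_a\Psi_i(a))$. Equality holds exactly where $|y|\ge1$ and $\chi_a(y)=0$ for every $a$ that does not maximize $\Psi_i$.

By \eqref{eq:decode}, a solution of the auxiliary problem is feasible and satisfies (C4) if and only if all its items are tight and their images form an optimal mechanism of the screening problem. By Step 2, every optimal mechanism arises in this way. In particular a certificate exists. Each $\phi_i$ has fewer than $6m$ kinks, so Lemma~\ref{lem:guard} with $\kappa=1$ completes the proof.
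\end{proof}

\subsection{Bounding the revenue of a small class}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Let $\gamma=1/(2n)$. The constants $c_1,c_2,B,B'$ below depend only on $n$. All balls are taken in the affine hull of $\Delta$.

\emph{Step 1: many well separated products.} For small $h>0$, the set $\Delta_\gamma$ contains $2J$ disjoint open balls of radius $h$, with $J\ge c_1h^{-(n-1)}$, whose centers come in pairs $z_j^0$ and $z_j^1=2\bar x-z_j^0$. Fix a unit vector $v$ parallel to $\Delta$. Fix a smooth function $\beta$ that has compact support in the open unit ball and satisfies $\beta(0)=1$. For $\sigma\in\{0,1\}^J$ let
\[
\phi_\sigma(x)=|x-\bar x|^2-c_2h^2\sum_j\beta\Bigl(\frac{x-z_j^{\sigma_j}}h\Bigr).
\]
For a small constant $c_2>0$, these functions are convex and have a common range $B$.

Let $\pi_\sigma$ put mass $1/(2J)$ on each point $z_j^{1-\sigma_j}$ and mass $1/(4J)$ on each point $z_j^{\sigma_j}\pm hv$. Its mean is $\bar x$, and its variance does not depend on $\sigma$. The bumps vanish at the points $z_j^{\sigma_j}\pm hv$. Therefore
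\[
\val{\phi_\sigma}{\pi_\sigma}-\val{\phi_\sigma}{\pi_{\sigma'}}=\frac{c_2h^2}{2J}\,\#\{j:\sigma_j\ne\sigma_j'\}.
\]
By Hoeffding's inequality, a Hamming ball of radius $J/4$ has at most $2^Je^{-J/8}$ points. Greedy selection gives words $\sigma^1,\dots,\sigma^N$, with $N\ge e^{J/8}$, at mutual distance at least $J/4$. For distinct selected words the difference above is at least $\Gamma:=c_2h^2/8$. Values are nonnegative, so also $\val{\phi_{\sigma^i}}{\pi_{\sigma^i}}\ge\Gamma$.

Take $Z\ge2$ and apply Lemma~\ref{lem:sep} to the functions $Z^i\phi_{\sigma^i}$. Give type $i$ weight $Z^{-i}$. I omit $\kappa$ and the normalization of the weights, since both cancel from the revenue ratio.

\emph{Step 2: unrestricted revenue is large.} Offer each $\pi_{\sigma^i}$ at the price $Z^i\Gamma/2$. These experiments are supported on $\Delta_\gamma$, where the errors in Lemma~\ref{lem:sep} vanish. Type $i$ strictly prefers item $i$ to the null item and to every item $j<i$, so he pays at least $Z^i\Gamma/2$. Hence $\Rev\ge N\Gamma/2$.

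\emph{Step 3: restricted revenue is small.} By parts (a) and (b) of Lemma~\ref{lem:sep}, with $B'=1+8B/\gamma$,
\[
|U(\pi,\mu^i)-U(\pi',\mu^i)|\le B'Z^i\bigl(d(\pi,\pi')+1/Z\bigr)\qquad\text{for all }\pi,\pi'.
\]
Fix $\delta>0$. Partition $\C\cup\{\pi^\emptyset\}$ into at most $\mathcal N+1$ cells of diameter at most $\delta\Gamma$, where $\mathcal N=\mathcal N(\C,\delta\Gamma)$. Consider any mechanism that uses only these experiments. By (IR), $p_i\le2B'Z^i$. If some type $j<i$ has his experiment in the same cell as type $i$, then (IC) gives
\[
p_i\le p_j+B'Z^i(\delta\Gamma+1/Z)\le B'Z^i(\delta\Gamma+3/Z).
\]
At most $\mathcal N+1$ types have no such predecessor. Summing and using Step 2,
\[
\frac{\Rev_\C}{\Rev}\le\frac{4B'(\mathcal N+1)}{N\Gamma}+2B'\delta+\frac{6B'}{Z\Gamma}.
\]
By \eqref{eq:small}, $\log\mathcal N=o(h^{-(n-1)})$ along some sequence $h\to0$, whereas $\log N\ge c_1h^{-(n-1)}/8$. So the first term tends to zero along this sequence. Choosing first $\delta$, then $h$, then $Z$ makes the ratio as small as desired.

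\emph{Step 4: the two entropy estimates.} An experiment with at most $k$ signals is given by an $n\times k$ matrix of likelihoods, and $d$ is at most the $\ell^1$ distance between such matrices. So this class has covering numbers polynomial in $1/\eps$.

Now let $n=2$. A convex function of range $1$ is, up to an affine function, the integral of $(x_1-t)^+$ against a measure in $t\in[0,1]$ of mass at most $2$. Hence $d(\pi,\pi')\le2\|C_\pi-C_{\pi'}\|_\infty$, where $C_\pi(t)=\int(x_1-t)^+\dd\pi$. The functions $C_\pi$ are convex, $1$-Lipschitz and bounded by $1$. By \citet{Bronshtein}, the set of all such functions on $[0,1]$ can be covered by $\exp(O(\eps^{-1/2}))$ balls of radius $\eps$ in the supremum norm.
\end{proof}

\section{Comparative Statics}\label{sec:comp}

So far the decision problem has been tailored to the desired conclusion. I now show that a generic decision problem will do, if the conclusion is allowed to be approximate. This uses the following continuity property.

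\begin{lem}\label{lem:cont}
Let $\rho\in(0,1)$. Suppose the types of two environments are matched, with equal probabilities, so that matched types' values for every experiment differ by at most $\rho^2$. Then the revenues in the two environments satisfy $\Rev_\C'\ge(1-\rho)(\Rev_\C-2\rho)$ for every class $\C$.
\end{lem}

\begin{remark}
The conclusion of Theorem~\ref{thm:entropy} also holds with smooth belief densities. The value $U(\pi,\mu)$ is continuous in $\mu$, uniformly in $\pi$. Spread each atom of $F$ smoothly over a small neighborhood. The proof of Lemma~\ref{lem:cont} shows that $\Rev$ falls by little. Given a mechanism using $\C$ for the smoothed distribution, select from each neighborhood one type who pays at least the neighborhood's average. Applying Lemma~\ref{lem:cont} to these types shows that $\Rev_\C$ rises by little.
\end{remark}

Say that $F$ \emph{$\eps$-implements} a set $\mathcal S$ of experiments under $V$ if, in every optimal mechanism, the set of experiments sold at positive prices is at Hausdorff distance less than $\eps$ from $\mathcal S$. A subset of $\mathcal V$ is \emph{residual} if it contains a countable intersection of dense open sets. Since $\mathcal V$ is complete, residual sets are dense.

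\begin{thm}\label{thm:generic}
Let $n\ge2$. For every $V$ in a residual subset of $\mathcal V$:
\begin{enumerate}
\item[(a)] for every closed set $\mathcal S$ of experiments containing $\pi^*$ and every $\eps>0$, some $F$ with interior beliefs $\eps$-implements $\mathcal S$;
\item[(b)] for every $k$ and every $\eps>0$, there is an $F$ under which experiments with at most $k$ signals earn less than $\eps\Rev$.
\end{enumerate}
\end{thm}

\citet{Zhong} shows that, in his regular symmetric setting, more dispersed beliefs in a hazard-rate order lead the seller to provide more information. For a generic decision problem, the Blackwell order on the buyer's private signal has no implication for the product line.

\begin{prop}\label{prop:comp}
Let $V$ satisfy part (a) of Theorem~\ref{thm:generic}. Let $\mathcal S$ and $\mathcal S'$ be closed sets of experiments containing $\pi^*$, and let $\eps>0$. There are distributions $F$ and $F'$, with $F'$ a mean-preserving spread of $F$, that $\eps$-implement $\mathcal S$ and $\mathcal S'$ respectively.
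\end{prop}

For example, a better informed buyer can lead the seller to move from selling only nearly complete information to selling a nearly worthless test as well. The opposite change is equally possible.

\section{Conclusion}\label{sec:con}

A single private belief can do the work of an arbitrary private valuation. As a result, any undominated list of noisy experiments can be uniquely optimal below the top two items, and the two-state problem contains every finite screening problem. No class of experiments satisfying \eqref{eq:small} secures a positive share of the optimal revenue. A theorem asserting that simple information products are optimal, or approximately so, must therefore restrict the decision problem or the distribution of beliefs, as \citet{Zhong} does.

Three questions remain. I have not characterized price lists that contain conclusive signals. I have shown the entropy threshold to be sharp only for two states. Finally, my constructions choose the distribution of beliefs freely, and I do not know which menus can arise under a fixed regular distribution such as the uniform one.

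\appendix
\section{Proofs for Sections~\ref{sec:thm} and~\ref{sec:proof}}

\subsection{Proof of Lemma~\ref{lem:sep}}

\emph{The background problem.} Approximate $V_0$ by a maximum of finitely many linear functions. Perturb these so that exactly one is optimal in state $n$, and add a small positive multiple of $\max_\omega y_\omega$. This gives a finite decision problem $V_1$ with $\|V_1-V_0\|<\eps/2$ and two properties.
\begin{enumerate}
\item[(i)] $V_1(y)=a^*\cdot y$ near the $n$-th vertex, for one action $a^*$.
\item[(ii)] At every point of $\Delta$ other than a vertex, $V_1$ lies strictly below the affine function that agrees with it at the vertices.
\end{enumerate}
If $n=2$ and $V_0(y)=\max\{y_1,y_2\}$, take $V_1=V_0$.

\emph{The components.} Up to an affine function, $\phi_j(x)=\max_{a\in A_j}a\cdot x$ with $A_j\subset[0,B_j]^n$. For $y\in\R^n_+$ write $|y|_1=\sum_\omega y_\omega$. Let $C_j=2B_j/\gamma$ and define
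\[
H_j(y)=2B_j|y|_1-\max_{a\in A_j}a\cdot y,\qquad L_j(y)=\min\{H_j(y),\ C_jy_1,\ C_jy_n\}.
\]
Both functions are concave and homogeneous, and $B_j|y|_1\le H_j(y)\le2B_j|y|_1$. It follows that $L_j=H_j$ on $\Delta_\gamma$, and that
\begin{equation}\label{eq:linear}
L_j(y)=C_jy_1\ \text{ if }y_1\le\tfrac\gamma2y_n,\qquad L_j(y)=C_jy_n\ \text{ if }y_n\le\tfrac\gamma2y_1 .
\end{equation}
Put $\ell_j=H_j-L_j$. It vanishes on $\Delta_\gamma$ and lies in $[0,2B_j]$ on $\Delta$. Up to an affine function, $\phi_j+\ell_j=-L_j$. This is a maximum of linear functions with coefficients in $[-C_j,0]$, which proves (b).

\emph{The beliefs and the decision problem.} Choose $\kappa>0$ with $\kappa\sum_jC_j<\eps/2$. For $R\ge2/\gamma^2$ and $0<\eta\le1/n$, let
\[
\mu^i\ \propto\ (\eta R^{\,i-N},\eta,\dots,\eta,1),\qquad
V(y)=V_1(y)-\kappa\sum_jL_j\Bigl(\frac y{n\mu^j}\Bigr).
\]
The division is coordinatewise, and the middle coordinates of $\mu^i$ are absent when $n=2$. The function $V$ is convex. The normalizing constants of the $\mu^i$ lie in $[1,2]$, so $n\mu^j_n\ge1$. Thus $0\le L_j(y/(n\mu^j))\le C_j$ on $\Delta$, and $\|V-V_0\|<\eps$. By homogeneity,
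\[
\phi_{\mu^i}(x)=V_1(n\mu^i\circ x)-\kappa L_i(x)-\kappa\sum_{j\ne i}\theta_{ij}L_j(R^{\,i-j}x_1,x_2,\dots,x_n),
\]
where $\theta_{ij}\in[\frac12,2]$ is a ratio of normalizing constants.

\emph{The errors.} Let $e_i$ be the sum of the following terms. Then $\phi_{\mu^i}=\kappa(\phi_i+\ell_i+e_i)$ up to an affine function.
\begin{itemize}
\item For each $j<i$, the term $\theta_{ij}\bigl[C_jx_n-L_j(R^{\,i-j}x_1,x_2,\dots,x_n)\bigr]$. It lies in $[0,4B_j/\gamma]$. On $\Delta_\gamma$ we have $x_n\le1\le\frac\gamma2Rx_1$, so it vanishes there by \eqref{eq:linear}.
\item For each $j>i$, the term $\theta_{ij}\bigl[C_jR^{\,i-j}x_1-L_j(R^{\,i-j}x_1,x_2,\dots,x_n)\bigr]$. It lies in $[0,2C_j/R]$. On $\Delta_\gamma$ we have $x_1/R\le\frac\gamma2x_n$, so it too vanishes there.
\item The term $[V_1(y)-a^*\cdot y]/\kappa$ at $y=n\mu^i\circ x$. It is nonnegative. It is at most a constant times $\eta/\kappa$, because $a^*$ is optimal in state $n$ and $y_\omega\le n\eta$ for $\omega<n$. On $\Delta_\gamma$ we have $y_\omega/y_n\le\eta/\gamma$ for $\omega<n$, so by (i) it vanishes there once $\eta$ is small.
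\end{itemize}
Take $R$ so large and $\eta$ so small that the terms of the last two kinds sum to at most $1$. This proves (a).

By (ii), homogeneity and the convexity of each $-L_j$, the function $\phi_{\mu^i}$ lies strictly below its affine interpolation of the vertices at every other point. The only experiment supported on the vertices is $\pi^*$, which proves (c).

In the piecewise linear case each $L_j$ has at most $J+2$ kinks and $V_1$ has one. This gives the count of actions. \qed

\subsection{Proof of Lemma~\ref{lem:guard}}

\emph{Penalties.} Let $g(x)=\max_\omega(2\gamma-x_\omega)^+$. This convex function vanishes exactly on $K$, exceeds $\gamma$ outside $\Delta_\gamma$, and equals $2\gamma$ at the vertices of $\Delta$. Moving $x$ toward $\bar x$ shows that its distance from $K$ is at most a constant times $g(x)$. The function $\Phi_i-h_i$ is Lipschitz and is nonpositive on $K$. So there is a constant $H$ such that $\Phi_i\le h_i+Hg$ on $\Delta$ for all $i\le N$.

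By (C3), pick for each $i\le N$ an index $j(i)>i$ with $\lambda_{j(i),i}>0$. I choose $M_1,\dots,M_{N+1}>0$ in this order. Once $M_i$ is chosen, let $B_i>0$ be a range of $\phi_i+M_ig$, and let
\[
M_i'=M_i+\frac1\gamma\Bigl(1+\frac4\gamma\sum_{l\le i}B_l\Bigr).
\]
The number $M_i'$ depends only on $M_1,\dots,M_i$. We may therefore take each $M_j$ so large that, for all $i\le N$,
\begin{equation}\label{eq:M}
\lambda_{j(i),i}M_{j(i)}\ge H+1+T_iM_i',\qquad
2\gamma M_{N+1}>\val{\phi_i+M_i'g}{\pi^*}.
\end{equation}

Apply Lemma~\ref{lem:sep} to the functions $\phi_i+M_ig$, $i\le N+1$, and measure payoffs and prices in units of $\kappa$. Type $i$ is represented by $\tilde\phi_i=\phi_i+M_ig+\ell_i+e_i$. The errors vanish on $\Delta_\gamma$ and $g>\gamma$ elsewhere. So part (a) of that lemma gives
\begin{equation}\label{eq:sandwich}
\phi_i+M_ig\le\tilde\phi_i\le\phi_i+M_i'g .
\end{equation}
In particular $\tilde\phi_i=\phi_i$ on $K$. Let $\tilde\Phi_i=T_i\tilde\phi_i-\sum_j\lambda_{ji}\tilde\phi_j$. Then $\tilde\Phi_i=\Phi_i$ on $K$. By \eqref{eq:M} and \eqref{eq:sandwich}, on all of $\Delta$,
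\begin{equation}\label{eq:virtual}
\tilde\Phi_i\le\Phi_i+\bigl(T_iM_i'-\lambda_{j(i),i}M_{j(i)}\bigr)g\le h_i-g .
\end{equation}
Let $P=\val{\tilde\phi_{N+1}}{\pi^*}$. Then $P\ge2\gamma M_{N+1}>\val{\tilde\phi_i}{\pi^*}$ for all $i\le N$. Give the guard a weight $f_{N+1}>\Lambda$, and let $F$ be proportional to $(f_1,\dots,f_{N+1})$.

\emph{The proposed mechanisms are feasible.} Take an optimal solution of the auxiliary problem and give the guard $(\pi^*,P)$. The values of experiments supported on $K$ are as in the auxiliary problem. The guard has zero rent, so his incentive constraints are the price floors. No other type can afford $(\pi^*,P)$. The weighted revenue is $W+f_{N+1}P$, where $W=\sum_{i\le N}\bigl(h_i(\bar x)-\Phi_i(\bar x)\bigr)$ is the value of the auxiliary problem.

\emph{No other mechanism does as well.} Take any feasible mechanism. Define its rents $u_i\ge0$, for $i\le N+1$, and its slacks $r_{ji}\ge0$ using the functions $\tilde\phi_i$. Identity \eqref{eq:id} and inequality \eqref{eq:virtual} give
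\begin{align*}
\sum_{i\le N+1}f_ip_i
&\le\sum_{i\le N}\val{\tilde\Phi_i}{\pi_i}+f_{N+1}\val{\tilde\phi_{N+1}}{\pi_{N+1}}-(f_{N+1}-\Lambda)u_{N+1}\\
&\le W+f_{N+1}P-\sum_{i\le N}\int g\dd\pi_i-(f_{N+1}-\Lambda)u_{N+1}.
\end{align*}
So revenue is at most $W+f_{N+1}P$. Equality requires that $u_{N+1}=0$ and that every $\pi_i$, $i\le N$, be supported on $K$. By part (c) of Lemma~\ref{lem:sep}, it also requires $\pi_{N+1}=\pi^*$. The guard then pays $P$. The other items form a feasible solution of the auxiliary problem with value $W$, which is optimal.

When $n=2$, adding $M_ig$ adds at most two kinks to $\phi_i$. The count of actions follows from Lemma~\ref{lem:sep}. \qed

\subsection{Proof of Proposition~\ref{prop:top}}

Uniqueness implies the following fact.
\begin{quote}
$(*)$ If a type is indifferent between his item and a different item, either in the menu or null, then the other item is strictly cheaper.
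\end{quote}
Otherwise, reassigning him would give a second feasible mechanism with at least the same revenue.

Suppose an item with positive price is dominated by a lottery. Its buyer weakly prefers the lottery, yet strictly prefers no item in it. So he is indifferent to every item in the lottery, and its expected price equals the price he pays. This contradicts $(*)$.

Let $P$ be the highest price. Offer $(\pi^*,P)$ and move to it every type who weakly prefers it to his own item. This includes every type who paid $P$. The new mechanism is feasible and revenue does not fall, so by uniqueness it is the original mechanism. Thus the only item with price $P$ is $(\pi^*,P)$.

Now let $n=2$, and let $(\pi,p)$ be an item with the second highest price. Let $I$ be the set of its buyers. Let $I'$ be the set of other types who are indifferent between it and their own items. By $(*)$, the types in $I'$ buy $(\pi^*,P)$.

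Suppose the support of $\pi$ has at least five points. Write $\pi=\sum_{s=1}^5\alpha_s\pi_s$, with $\alpha_s>0$ and mutually singular probability measures $\pi_s$. For a function $\phi$, let $\hat\phi=(\int\phi\dd\pi_s)_s\in\R^5$. Let $X\subset\R^5$ be spanned by the vectors $\hat\phi$ of affine functions $\phi$, together with $\hat\phi_{\mu^j}$ for $j\in I'$.

I claim that $\dim X\le4$. This is clear if $|I'|\le2$. Otherwise the concave function $\mu\mapsto U(\pi^*,\mu)-U(\pi,\mu)$ takes the value $P-p$ at three or more points. It is then constant on the interval spanned by the beliefs in $I'$. So each convex function $\mu\mapsto\int\phi_\mu\dd\pi_s$ is affine on that interval. Hence the vectors $\hat\phi_{\mu^j}$, $j\in I'$, are spanned by those of the two endpoints, which proves the claim.

Consider the finite linear program in which all prices are free and the experiments of types outside $I$ are fixed. Each type in $I$ may receive any experiment that is a mixture of $\pi_1,\dots,\pi_5$. The given mechanism solves this program. Let $\lambda_{ji}\ge0$ be optimal multipliers on the incentive constraints. The weights $\alpha_s$ are positive, so the first-order conditions for the price and the weights of type $i\in I$ imply that
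\[
\Bigl(f_i+\sum_{j\ne i}\lambda_{ji}\Bigr)\hat\phi_{\mu^i}-\sum_{j\ne i}\lambda_{ji}\hat\phi_{\mu^j}
\]
is the vector of an affine function. By complementary slackness, $\lambda_{ji}>0$ only if $j\in I\cup I'$. Modulo $X$, these conditions form a homogeneous linear system in $(\hat\phi_{\mu^i})_{i\in I}$. It is strictly diagonally dominant because $f_i>0$. Hence $\hat\phi_{\mu^i}\in X$ for all $i\in I$.

Take a small nonzero vector $\xi$ orthogonal to $X$, and replace $\pi$ by $\sum_s(\alpha_s+\xi_s)\pi_s$ for all of its buyers. This is a different experiment. Its value to every type in $I\cup I'$ is the same as that of $\pi$, and all other types still strictly prefer their own items. We obtain a second optimal mechanism, a contradiction. \qed

\section{Proofs for Section~\ref{sec:comp}}

\subsection{Proof of Lemma~\ref{lem:cont}}

Take a feasible mechanism in the first environment and add the null item to its menu. Multiply all prices by $1-\rho$, and let the types of the second environment choose. Suppose a type chose $(\pi,p)$, and his match now chooses the item that was originally $(\pi',p')$. Adding their two optimality conditions gives $\rho(p'-p)\ge-2\rho^2$. So the new payment $(1-\rho)p'$ is at least $(1-\rho)(p-2\rho)$. \qed

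\subsection{Proof of Theorem~\ref{thm:generic}}

Changing $V$ by at most $\zeta$ in norm changes every value $U(\pi,\mu)$ by at most $2\zeta$. By Lemma~\ref{lem:cont}, for fixed $F$ both $\Rev$ and $\Rev_\C$ are continuous in $V$. Experiments form a compact set, optimal prices are bounded, and the constraints are closed. So if $V^t\to V$, every limit point of optimal mechanisms for $(V^t,F)$ is optimal for $(V,F)$.

(a) Let $\mathcal D$ be a countable set of non-null noisy experiments that is dense among all experiments. For a finite nonempty $M\subset\mathcal D$ and an integer $j\ge1$, consider the set of $V$ under which some $F$ with interior beliefs $(1/j)$-implements $M\cup\{\pi^*\}$. Let $O_{M,j}$ be its interior.

To see that $O_{M,j}$ is dense, give $M$ undominated prices as in the remark following Theorem~\ref{thm:menu}. Choose $\gamma$ small enough that $d(\pi^{2\gamma},\pi^*)<1/j$. The proof of Theorem~\ref{thm:menu} and Lemma~\ref{lem:guard} give an environment $(V,F)$, with $V$ arbitrarily close to any given $V_0$, that has a unique optimal mechanism. This mechanism sells exactly $M\cup\{\pi^{2\gamma},\pi^*\}$, and all its prices are positive. By the first paragraph, the same $F$ $(1/j)$-implements $M\cup\{\pi^*\}$ under all decision problems near $V$. So $V\in O_{M,j}$.

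Every closed set containing $\pi^*$ is a Hausdorff limit of sets $M\cup\{\pi^*\}$. Hence (a) holds on the intersection of the countably many sets $O_{M,j}$.

(b) Let $\C_k$ be the class of experiments with at most $k$ signals. The set of $V$ for which some $F$ has $\Rev_{\C_k}<\Rev/j$ is open, by continuity. It is dense, because $V_0$ and $\eps$ are arbitrary when Lemma~\ref{lem:sep} is applied in the proof of Theorem~\ref{thm:entropy}. Intersect these sets over $k$ and $j$, and with the set from part (a). \qed

\subsection{Proof of Proposition~\ref{prop:comp}}

Let $F$ and $G$ have interior beliefs and $\eps$-implement $\mathcal S$ and $\mathcal S'$ respectively. Let $\bar\mu$ be the mean of $G$. For small $\eta>0$, each belief $\mu$ in the support of $F$ can be written as $\eta\bar\mu+(1-\eta)\mu'$ with $\mu'\in\Delta$. Split $\mu$ in this way. Then split $\bar\mu$ according to $G$, and split $\mu'$ among the vertices. The resulting distribution $F'$ is a mean-preserving spread of $F$. It consists of $\eta G$ together with mass on the vertices.

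A buyer who knows the state values every experiment at zero and never pays a positive price. Any optimal mechanism for $G$ extends to $F'$ by giving these buyers the null item. So the optimal revenue under $F'$ is $\eta$ times that under $G$, and every optimal mechanism for $F'$ restricts to an optimal mechanism for $G$. Thus $F'$ $\eps$-implements $\mathcal S'$. \qed

\end{document}
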